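\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}

\newcommand\wpn{{\mathop{\rm wpn}}}
\newcommand\Forb{{\mathop{\rm Forb}}}
\newcommand\cT{{\mathcal T}}
\newcommand\cF{{\mathcal F}}
\newcommand\cC{{\mathcal C}}
\newcommand\cD{{\mathcal D}}

\title{The size of the exceptional set in a typical graph without $H$ as an induced subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A graph can be shown to have no induced copy of $H$ by cutting it into a few simple parts among which the vertices of $H$ cannot be distributed. Reed proved that almost every $H$-free graph on $n$ vertices has such a witnessing partition after $n^{1-\gamma}$ vertices are deleted, where $\gamma=\gamma(H)>0$, and asked whether this bound can be improved. We show that in general it cannot. For every rational $\alpha\in(0,1)$ there is an $H$ for which the number of vertices that must be deleted is almost always $n^\alpha$, up to a polylogarithmic factor. We also strengthen Reed's theorem for every $H$. We bound the exceptional set by the square root of the entropy of the possible parts, and we show that, for a set of $n$ of density one, a bounded exceptional set suffices for a slightly weaker kind of partition.
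\end{abstract}

\section{An Overview}

A graph is {\em $H$-free} if none of its induced subgraphs is isomorphic to $H$. We write $\Forb_H^n$ for the set of $H$-free graphs on $V_n=\{1,\dots,n\}$. A property holds for {\em almost every} $H$-free graph if the proportion of $\Forb_H^n$ that has it tends to one. This paper is about how close a typical $H$-free graph comes to having a simple certificate of $H$-freeness.

A set of vertices is {\em homogeneous} if it is a clique or a stable set, and we call these its two possible {\em types}. The parts of a partition may be empty. The {\em witnessing partition number} $\wpn(H)$ is the largest $r$ such that, for some choice of $r$ types, $V(H)$ has no partition into $r$ homogeneous sets of these types. Throughout, $r=\wpn(H)\ge2$.

A sequence $(\cF_1,\dots,\cF_r)$ of hereditary families is {\em admissible} if each family contains all cliques or all stable sets, and $V(H)$ has no partition $L_1,\dots,L_r$ with $H[L_i]\in\cF_i$ for every $i$. A partition $X_1,\dots,X_r$ of $V(G)$ is {\em witnessing} if, for some admissible sequence, $G[X_i]\in\cF_i$ for every $i$. Such a partition proves that $G$ is $H$-free. (The {\em really canonical} sequences of \cite{R} are the admissible sequences whose families are defined by excluding induced subgraphs of $H$. Every admissible sequence can be enlarged to one of these, so the two notions give the same partitions.) We let $\xi_H(G)$ be the least number of vertices whose deletion from $G$ leaves a graph with a witnessing partition.

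For many $H$, almost every $H$-free graph has $\xi_H(G)=0$. Erd\H os, Kleitman and Rothschild \cite{EKR} proved this for $C_3$, Pr\"omel and Steger \cite{PS91,PS92} for $C_4$ and $C_5$, and Balogh and Butterfield \cite{BB} for longer odd cycles. Reed \cite{R} proved it for the remaining even cycles, those of length at least twelve being treated independently by Kim, K\"uhn, Osthus and Townsend \cite{KKOT}. Reed and Yuditsky \cite{RY} proved it for trees. Reed and Scott conjectured that it holds for all $H$, and Norin and Yuditsky \cite{NY2} disproved this. In their counterexamples $\xi_H(G)$ is typically positive but bounded.

For arbitrary $H$, Reed \cite{R}, building on Alon, Balogh, Bollob\'as and Morris \cite{ABBM}, showed that there is a $\gamma=\gamma(H)>0$ such that almost every $H$-free graph has $\xi_H(G)\le n^{1-\gamma}$. He asked whether this can be improved, in general or for specific $H$. Our main result shows that no general improvement is possible, and that every rational exponent below one occurs.

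\begin{theorem}\label{main}
For every rational $\alpha\in(0,1)$ there are a graph $H$ and a constant $C$ such that almost every $H$-free graph $G$ on $V_n$ satisfies
\[
n^\alpha(\log n)^{-C}\le \xi_H(G)\le n^\alpha(\log n)^{C}.
\]
\end{theorem}

A bounded exceptional set does suffice if we ask slightly less of the partition. Following \cite{NY1}, call a graph $J$ {\em reduced} if, for some choice of $r-1$ types, $V(H)$ cannot be partitioned into homogeneous sets of these types and one more set which induces an induced subgraph of $J$. Each part of a witnessing partition induces a reduced graph. Call $H$ {\em smooth} if $|\Forb_H^{n+1}|\ge2^{(1-1/r-o(1))n}|\Forb_H^n|$.

\begin{theorem}\label{bounded}
For every $H$ and $\lambda>0$ there are a constant $C$ and a set ${\mathcal N}$ of positive integers of density one such that, as $n\to\infty$ in ${\mathcal N}$, almost every $H$-free graph $G$ on $V_n$ has a partition $Z,X_1,\dots,X_r$ with $|Z|\le C$ for which the following hold.
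\begin{enumerate}
\item[(I)] Each $G[X_i]$ is reduced and has $n/r+o(n)$ vertices.
\item[(II)] For every partition $L_1,\dots,L_r$ of $V(H)$, either some $G[X_i]$ has no induced copy of $H[L_i]$, or there are two values of $i$ for which $G[X_i]$ has fewer than $\lambda n$ disjoint induced copies of $H[L_i]$.
\end{enumerate}
If $H$ is smooth, then ${\mathcal N}$ can be taken to contain every positive integer.
\end{theorem}

Without the second alternative in (II) the partition of $G-Z$ would be witnessing, so by Theorem \ref{main} this alternative cannot be dropped. Theorem \ref{bounded} is an induced analogue of a theorem of Balogh, Bollob\'as and Simonovits \cite{BBS}. Norin and Yuditsky \cite{NY1} obtained a partition into reduced graphs, with no exceptional set, for families which are apex-free and satisfy a smoothness condition. They suggested that the first hypothesis could be traded for a bounded exceptional set.

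Our third result holds for all $n$ and makes Reed's exponent explicit. Let $\rho(n)$ be the logarithm of the number of reduced graphs whose vertex set is contained in $V_n$. Then $\rho(n)\ge n$, and $\rho(n)=O(n^{2-\epsilon})$ for some $\epsilon>0$ (see Section \ref{first}).

\begin{theorem}\label{sqrt}
For every $H$ and $\lambda>0$, almost every $H$-free graph $G$ on $V_n$ satisfies $\xi_H(G)=O(\sqrt{\rho(n)})$, and has a partition satisfying (I) and (II) with $|Z|=O(\rho(n)/n)$.
\end{theorem}

For example, whenever $P_4$ is not reduced we have $\rho(n)=O(n\log n)$, and the two bounds are $O(\sqrt{n\log n})$ and $O(\log n)$. We have not been able to decide whether Theorem \ref{bounded} holds for all $n$ without smoothness, and we do not classify the $H$ for which $\xi_H(G)$ is typically zero.

The idea behind Theorem \ref{main} is as follows. We design a hereditary family $\cT$ whose typical members have about $n^\alpha$ special vertices. We then build $H$ so that two parts of a typical $H$-free graph lie essentially in $\cT$, while a witnessing partition can have many special vertices in only one of them. A graph with special vertices in both parts is nevertheless $H$-free if no edge joins the two special sets. This restricts only about $n^{2\alpha}$ pairs, a loss which is outweighed by the extra choices inside the second part.

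We build $H$ in Section \ref{build}. Sections \ref{first} and \ref{second} apply to every $H$. We deduce Theorems \ref{bounded} and \ref{sqrt} in Section \ref{general}, and Theorem \ref{main} in Section \ref{special}.

Logarithms are to base two. We write $h=|V(H)|$, $\theta=1-1/r$ and $e(n_1,\dots,n_r)=\sum_{i<j}n_in_j$. By Ramsey's theorem, any $4^h$ vertices include a homogeneous set of size $h$.

\section{The Relevant Families and the Graph $H$}\label{build}

Write $\alpha=p/s$ with $2\le p\le s-2$, multiplying numerator and denominator by two if necessary. Fix an integer $q>s!$ with $q^{1/(p-1)}\ge 2p(p-1)/\alpha$. We use three known estimates.
\begin{enumerate}
\item[(Z1)] (K\H ov\'ari, S\'os and Tur\'an \cite{KST}) A graph on $m$ vertices with no $K_{s,q}$ subgraph has $O(m^{2-1/s})$ edges. If $j\le q$, a bipartite graph with sides of sizes $a\le b$ in which no $j$ vertices of one specified side have $q$ common neighbours has $O(ba^{1-1/j})$ edges, whichever side is specified.
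\item[(Z2)] (Koll\'ar, R\'onyai and Szab\'o \cite{KRS}) As $q>s!$, there are graphs on $m$ vertices with $\Omega(m^{2-1/s})$ edges and no $K_{s,q}$ subgraph.
\item[(Z3)] (Conlon \cite{C}) If $m\le t^{q^{1/(p-1)}/(p(p-1))}$, and so if $m\le t^{2/\alpha}$, there is a bipartite graph with sides of sizes $m$ and $t$ and with $\Omega(mt^{1-1/p})$ edges in which no $p$ vertices of the first side have $q$ common neighbours.
\end{enumerate}

\subsection{Two Families and Their Structure}

Let $\cT_0$ be the family of graphs with no $K_{s,q}$ subgraph, induced or not. A {\em division} of a graph $J$ is a partition $(B,W)$ of $V(J)$ such that $J[B]\in\cT_0$, the set $W$ is stable, and no $p$ vertices of $B$ have $q$ common nonneighbours in $W$. The vertices of $W$ are the special vertices mentioned above. Let $\cT$ be the family of graphs which have a division. It is hereditary, it contains $\cT_0$, and its members have no clique of size greater than $s+q$.

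\begin{claim}\label{local}
There is an $\ell\ge100$ with the following property. If every induced subgraph of $J$ on at most $\ell$ vertices is in $\cT$, then deleting at most $\ell$ vertices from $J$ leaves a graph in $\cT$.
\end{claim}

\begin{proof}
Let $\kappa=q2^{4q}$ and $\ell=4q+2q\kappa2^{2^{4q}}$. We may assume that $J$ has more than $\ell$ vertices. Fix a set $Y$ of $4q$ of them, and sort the others into at most $2^{4q}$ classes according to their neighbourhoods in $Y$. A {\em guess} is a partition $(B,W)$ of $V(J)-Y$ which splits no class. A {\em fault} of a guess is the vertex set of an edge in $W$, of a $K_{s,q}$ in $B$, or of $p$ vertices of $B$ together with $q$ common nonneighbours in $W$. A fault has at most $2q$ vertices. If some guess has no $\kappa$ disjoint faults, we delete $Y$ and a maximal family of disjoint faults, and we are done.

Otherwise choose $\kappa$ disjoint faults for each guess, and let $Y'$ be the union of $Y$ and all these faults. Since $|Y'|\le\ell$, the graph $J[Y']$ has a division $(B',W')$.

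Suppose that some class has $q$ vertices in each of $B'$ and $W'$. One of $Y\cap B'$ and $Y\cap W'$ has at least $2q$ vertices, so it contains a set $Y_0$ of size $q$ to which the class is complete or anticomplete. If the class is complete to $Y_0$, we find a $K_{q,q}$ in $B'$ or an edge in $W'$. If it is anticomplete, we find $q$ vertices of $B'$ with $q$ common nonneighbours in $W'$. All of these are impossible.

Hence some guess agrees with $(B',W')$ on all but fewer than $\kappa$ vertices of $Y'-Y$. It then agrees with $(B',W')$ on the whole of one of its chosen faults, which contradicts the fact that $(B',W')$ is a division.
\end{proof}

\subsection{Growth Rates}

\begin{claim}\label{few}
On a given set of at most $n$ vertices, there are $2^{O(n(\mu+1)^{1-1/s}\log n)}$ graphs in $\cT$ with matching number at most $\mu$. In particular, $\cT$ has $2^{o(n^2)}$ members on $V_n$.
\end{claim}

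\begin{proof}
Take a division $(B,W)$ and let $Y$ be the vertex set of a maximum matching. Every edge inside $B$ meets $Y$, so by (Z1) there are $O(n\mu^{1-1/s})$ such edges. There is no edge between $B-Y$ and $W-Y$, so one of $B$ and $W$ has at most $2\mu+q$ vertices. By (Z1) there are therefore $O(n(\mu+1)^{1-1/p})$ nonedges between $B$ and $W$. The graph is determined by the division, these edges and these nonedges.
\end{proof}

Let $\phi(m)$ be the logarithm of the number of graphs in $\cT_0$ on $V_m$. This function is nondecreasing, and by (Z2) we have $\phi(m)=\Omega(m^{2-1/s})$.

\begin{claim}\label{step}
The difference $\phi(m+1)-\phi(m)$ is $O(m^{1-1/s}\log m)$ and is $\Omega(m^{1-1/s}/\log m)$.
\end{claim}

\begin{proof}
By (Z1), each graph in $\cT_0$ on $V_{m+1}$ has a vertex of degree $O(m^{1-1/s})$. Specifying this vertex, its neighbours and the rest of the graph gives the upper bound.

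At most $(m+1)^{mj}$ graphs on $V_m$ have maximum degree at most $j$. So, for some $j=\Omega(m^{1-1/s}/\log m)$, at least half of the graphs in $\cT_0$ on $V_m$ have a vertex $v$ of degree at least $j$. Add a new vertex $m+1$ and transfer to it any subset of the edges at $v$. The vertices $v$ and $m+1$ are nonadjacent and have no common neighbour, so no $K_{s,q}$ contains both. A $K_{s,q}$ containing at most one of them would give one in the original graph. Thus the new graph is in $\cT_0$. Together with $v$, it determines the original graph and the subset. Hence $\phi(m+1)\ge\phi(m)-1+j-\log m$.
\end{proof}

Let $\Phi(m,t)$ be the logarithm of the number of graphs on $V_m$ for which a fixed partition $(B,W)$ with $|W|=t$ is a division, and let $\Phi^*(m)=\max_t\Phi(m,t)$. Set
\[
\tau=n^\alpha,\qquad \Gamma=\tau n^{1-1/s}=n\tau^{1-1/p},\qquad K=4p+4,
\]
and call $t$ {\em central} if $\tau(\log n)^{-K}\le t\le\tau(\log n)^K$.

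\begin{claim}\label{central}
Fix $\delta>0$. If $n$ is large, $\delta n\le m\le n$, and $t\le m$ is not central, then $\Phi(m,t)\le\Phi^*(m)-\Gamma(\log n)^{-K}$.
\end{claim}

\begin{proof}
We choose $J[B]$ and the nonedges between $B$ and $W$ independently. At least half of the $t$ integers from $m-t$ to $m-1$ are at least $(m-1)/2$. So (Z1) and Claim \ref{step} give
\begin{equation}\label{up}
\Phi(m,t)-\phi(m)\le O(nt^{1-1/p}\log n)-\Omega(tn^{1-1/s}/\log n).
\end{equation}
If $t>\tau(\log n)^K$, then $t^{-1/p}\le n^{-1/s}(\log n)^{-4}$ and the right side of \eqref{up} is negative. If $t<\tau(\log n)^{-K}$, it is at most $O(\Gamma(\log n)^{-2p-1})$.

Now let $t_0=\lfloor\tau(\log n)^{-2p}\rfloor$, so that $t_0^{-1/p}\ge n^{-1/s}(\log n)^2$. For the nonedges between $B$ and $W$ we may use any subgraph of the graph given by (Z3). Hence, by Claim \ref{step},
\[
\Phi(m,t_0)-\phi(m)\ge\Omega(nt_0^{1-1/p})-O(t_0n^{1-1/s}\log n)\ge\Gamma(\log n)^{-2p}.
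\]
The claim follows.
\end{proof}

\subsection{Building $H$}

We obtain $H$ by planting prescribed partitions in a random graph. This idea is due to Norin and Yuditsky \cite{NY2}.

Let $L$ be a graph with vertices $1,\dots,l$. A {\em repetition} of $L$ is a graph made up of disjoint induced copies $L^1,\dots,L^m$ of $L$ such that, for $a<b$, whether vertex $x$ of $L^a$ is adjacent to vertex $y$ of $L^b$ depends only on $(x,y)$. For each $m$ there are at most $2^{l^2}$ repetitions, and Ramsey's theorem gives the following.

\begin{observation}\label{rep}
For all $L$ and $m$ there is an $m'$ such that, among any $m'$ disjoint induced copies of $L$ in a graph, some $m$ induce a repetition of $L$.
\end{observation}

Let $k$ be a large multiple of $6\ell\cdot\ell!$, and put $\Delta=k/\ell$ and $r=k^3$. We shall see that $\wpn(H)=r$. Let $P$ be the complete bipartite graph with $k/2+\Delta/4$ vertices on each side. A {\em list} is one of the following sequences of graphs:
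\begin{enumerate}
\item[(a)] one stable set with $\Delta$ vertices;
\item[(b)] one graph with $k+\Delta$ vertices which is a repetition of some $L\notin\cT$ with $|V(L)|\le\ell$;
\item[(c)] two copies of $P$;
\item[(d)] three repetitions of $K_2$, each with $k+\Delta/3$ vertices.
\end{enumerate}
These have $jk+\Delta$ vertices in total, where $j=0,1,2,3$ respectively. There are at most $D-2$ lists, for some $D$ which does not depend on $k$.

\begin{claim}\label{exists}
For large $k$ there is a graph $H$ on $rk+\Delta$ vertices with the following properties.
\begin{enumerate}
\item[(H1)] For each list with $jk+\Delta$ vertices, $V(H)$ can be partitioned into sets inducing the graphs of the list and $r-j$ stable sets of size $k$.
\item[(H2)] For $1\le j\le r$, $V(H)$ can be partitioned into $j$ cliques and $r-j$ stable sets.
\item[(H3)] $H$ has no stable set of size $k+1$.
\item[(H4)] If $H[R]\in\cT$ and $|R|>k+\Delta/3+\Delta/100$, then all but at most $\Delta/100$ vertices of $R$ lie in a set inducing $P$.
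\end{enumerate}
\end{claim}

\begin{proof}
Place all the graphs of all the lists on pairwise disjoint sets of vertices, which we call {\em blocks}. This uses at most $4Dk$ vertices. Split the other vertices as evenly as possible into $2k$ {\em columns}, and make each column a clique. Then $V(H)$ is covered by $w=(4D+2)k$ cliques. Each column has about $k^3/2$ vertices, so we can choose a set $Q$ of $wk+\Delta$ vertices inside a column.

For each list in turn, and finally for $Q$, we partition the vertices outside that list (or outside $Q$) into sets of size $k$, none of which has two vertices in one column or in one earlier block. We make these sets stable and call them blocks too. To see that this is possible, note that the pairs to be avoided form a graph of maximum degree $r/2+O(k)$, while the number $r'$ of sets required is at least $r-w$. By the Hajnal--Szemer\'edi theorem \cite{HS}, a graph with $r'k$ vertices and maximum degree less than $r'$ can be partitioned into $r'$ stable sets of size $k$.

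This ensures (H1). It also ensures (H2): for $j\le w$ we use $Q$ and $r-w$ stable sets, and for $j\ge w$ we use the $w$ cliques.

Call a pair of vertices {\em free} if it lies in no block or column. Make each free pair an edge independently with probability $1/2$. Each vertex lies in at most $D$ blocks, and a block shares at most one vertex with any other block or column. So a vertex outside a block forms free pairs with all but at most $D+1$ of its vertices. Let $\eta=1/(300D\ell)$. With probability tending to one as $k\to\infty$, both of the following hold.
\begin{enumerate}
\item[(i)] A vertex outside a block of size at least $k$ has at least $k/3$ neighbours in it.
\item[(ii)] If $k\le|R|\le3k$ and $H[R]\in\cT$, then $R$ contains fewer than $\eta k^2$ free pairs.
\end{enumerate}
Indeed, (i) follows from the Chernoff bound, as $H$ has $O(k^4)$ vertices. For (ii), there are $2^{O(k\log k)}$ sets $R$, and by Claim \ref{few} one with at least $\eta k^2$ free pairs induces a member of $\cT$ with probability at most $2^{o(k^2)-\eta k^2}$. Fix $H$ satisfying (i) and (ii).

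Let $R$ be as in (ii). Some $v\in R$ lies in at most $2\eta k$ free pairs within $R$, and each column meets $R$ in at most $s+q$ vertices. So some block $M$ containing $v$ has at least $k/(2D)$ vertices in $R$. Every vertex of $R-M$ forms free pairs with at least $k/(3D)$ of these. Hence
\begin{equation}\label{inblock}
|R-M|\le3D\eta k=\Delta/100.
\end{equation}
Blocks have at most $k+\Delta$ vertices, so no set of $3k$ or more vertices induces a member of $\cT$. A subset of a block from (b) which induces a member of $\cT$ misses a vertex of each copy of $L$, and so has at most $(1-1/\ell)(k+\Delta)<k$ vertices. The only other blocks with more than $k+\Delta/3$ vertices are the two from (c). Thus \eqref{inblock} gives (H4).

Finally, suppose that $R$ is a stable set of size $k+1$, and take $M$ as in \eqref{inblock}. Then $M$ is not the block from (a), so $|M|\ge k$. A vertex of $R-M$ would have at most $\Delta+\Delta/100<k/3$ neighbours in $M$, so (i) gives $R\subseteq M$. By the previous paragraph $M$ comes from (c) or (d). But these blocks have perfect matchings and fewer than $2k$ vertices. This contradiction proves (H3).
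\end{proof}

Fix such an $H$. By (H3) it cannot be partitioned into $r$ stable sets. By (H2), and by (H1) for list (a), it can be partitioned into $r+1$ homogeneous sets of any types. So $\wpn(H)=r$. By (H2), no family in an admissible sequence contains all cliques, so each contains all stable sets.

\begin{claim}\label{mixed}
Suppose that $V(G)$ has a partition $X_1,\dots,X_r$ in which $X_3,\dots,X_r$ are stable and $G[X_1]$, $G[X_2]$ have divisions $(B_1,W_1)$, $(B_2,W_2)$ with $W_1\cup W_2$ stable. Then $G$ is $H$-free.
\end{claim}

\begin{proof}
Otherwise $H$ itself has such a partition. By (H3), $|X_1|+|X_2|\ge2k+\Delta$. By (H4), each of $X_1,X_2$ has at most $k+\Delta/2+\Delta/100$ vertices, and so each has at least $k+\Delta/2-\Delta/100$. By (H4) again, for $i=1,2$ the set $X_i$ contains all but at most $\Delta/50$ vertices of an induced copy of $P$. One side of this copy has fewer than $q$ vertices in $B_i$. Hence $|W_i|\ge k/2+\Delta/4-\Delta/50-q>k/2$, and $W_1\cup W_2$ contradicts (H3).
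\end{proof}

Taking $W_2=\emptyset$, we see that $\cT$, $\cT_0$ and $r-2$ copies of the family of stable sets form an admissible sequence. Taking instead $|W_i|$ to be a value of $t$ which maximizes $\Phi(|X_i|,t)$, and which is therefore central by Claim \ref{central}, we obtain the following.

\begin{corollary}\label{lower}
If $n$ is large, $n_1+\dots+n_r=n$ and $n_1,n_2\ge n/(2r)$, then
\[
\log|\Forb_H^n|\ge e(n_1,\dots,n_r)+\Phi^*(n_1)+\Phi^*(n_2)-\tau^2(\log n)^{2K}.
\]
\end{corollary}

\section{A First Partition}\label{first}

In this section and the next two, $H$ is any graph with $r=\wpn(H)\ge2$. Fixing a balanced partition into homogeneous sets of suitable types shows that
\begin{equation}\label{trivial}
\log|\Forb_H^n|\ge\theta n^2/2-O(1).
\end{equation}
A graph is {\em $U(d)$-free} if it has no set $W$ of $d$ vertices such that each subset of $W$ is the neighbourhood in $W$ of some vertex outside $W$. We need Theorems 1 and 2 and Lemma 7 of \cite{ABBM}, in the following form.

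\begin{theorem}[Alon, Balogh, Bollob\'as and Morris]\label{abbm}
\leavevmode
\begin{enumerate}
\item[(i)] There are $d$ and $\epsilon>0$ such that almost every $H$-free graph $G$ on $V_n$ has a partition $A,S_1,\dots,S_r$ in which $|A|\le n^{1-\epsilon}$ and each $G[S_i]$ is $U(d)$-free. Moreover, $\log|\Forb_H^n|\le\theta n^2/2+n^{2-\epsilon}$ for large $n$.
\item[(ii)] For each $d$ there is an $\epsilon>0$ such that, for large $n$, there are at most $2^{n^{2-\epsilon}}$ $U(d)$-free graphs on $V_n$.
\item[(iii)] If a hereditary family omits a bipartite graph, the complement of a bipartite graph and a split graph, then for some $d$ all its members are $U(d)$-free.
\end{enumerate}
\end{theorem}

We can partition $V(H)$ into homogeneous sets of any $r+1$ types. So (iii) applies to the graphs which are reduced with respect to any one choice of $r-1$ types. We fix $d$ so large that (i) holds and all reduced graphs are $U(d)$-free. We then fix any $\epsilon<1/2$ small enough for (i) and (ii). A {\em frame} of $G$ is any partition with the properties listed in (i).

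For $L\subseteq V(H)$, a {\em copy of $L$ in $X$} is an isomorphism from $H[L]$ to an induced subgraph of $G[X]$. By convention, there are arbitrarily many disjoint copies of the empty set. Disjoint copies of disjoint subsets of $V(H)$ {\em fit together} if their union is a copy of the union of these subsets. The next claim is standard; compare \cite{LRSTT,R}.

\begin{claim}\label{cost}
There is a $c_0=c_0(H)>0$ with the following property. Fix graphs on disjoint sets $X_1,\dots,X_r$, disjoint subsets $L_1,\dots,L_r$ of $V(H)$, and for each $i$ a family $\cC_i$ of disjoint copies of $L_i$ in $X_i$. Suppose that one family has at least $x$ members and the others have at least $y\ge x$. If the edges between the $X_i$ are chosen uniformly at random, then the probability that no choice of one copy from each family fits together is at most $2^{-c_0xy}$.
\end{claim}

\begin{proof}
We may assume that the families have exactly $x,y,\dots,y$ members. There are $xy^{r-1}$ choices, and each agrees in two or more coordinates with at most $r^2y^{r-2}$ choices. So we can greedily find at least $xy/r^2$ choices, any two of which agree in at most one coordinate. These fit together independently, each with probability at least $2^{-h^2}$.
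\end{proof}

Call $G\in\Forb_H^n$ {\em regular} if it has a frame and {\em every} frame satisfies the following.
\begin{enumerate}
\item[(R1)] $\big||S_i|-n/r\big|\le n^{1-\epsilon/4}$ for each $i$.
\item[(R2)] If $L_1,\dots,L_r$ are disjoint subsets of $V(H)$, and each $\cC_i$ is a family of at least $n^{1-\epsilon/4}$ disjoint copies of $L_i$ in $S_i$, then some choice of one copy from each family fits together.
\end{enumerate}

\begin{claim}\label{regular}
Almost every $H$-free graph is regular.
\end{claim}

\begin{proof}
There are $2^{O(n^{2-\epsilon})}$ choices for a frame, the graphs $G[S_i]$, the edges meeting $A$, and the sets $L_i$ and families $\cC_i$. If (R1) fails, then $e(|S_1|,\dots,|S_r|)\le\theta n^2/2-\Omega(n^{2-\epsilon/2})$. If (R2) fails, Claim \ref{cost} applies. Either way, there are at most $2^{\theta n^2/2-\Omega(n^{2-\epsilon/2})}$ choices for the remaining edges. The claim follows from \eqref{trivial} and Theorem \ref{abbm}(i).
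\end{proof}

Put $\sigma=2n^{1-\epsilon/4}$. If $Y_1,\dots,Y_r$ is a partition of $V_n$ with $S_i\subseteq Y_i$, then (R2) also holds for families of at least $\sigma$ disjoint copies in the $Y_i$, since at most $|A|$ members of a family meet $A$. We refer to this as (R2) as well.

\section{A Second Partition}\label{second}

\subsection{Placing the Exceptional Vertices}

We first distribute $A$ among the parts so that every vertex has a predictable neighbourhood in its own part. The argument follows \cite{ABBM}, and a similar property appears in \cite{R}. We give the proof because we need the conclusion for every frame.

Two vertices are {\em $\delta$-far on $S$} if their neighbourhoods differ on more than $\delta n$ vertices of $S$. A set $W$ is {\em $\eta$-rich on $S$} if each subset of $W$ is the neighbourhood in $W$ of at least $\eta n$ vertices of $S-W$. A subset of an $\eta$-rich set is $\eta$-rich.

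\begin{claim}\label{rich}
For all $\delta>0$ and $j$ there are $b$ and $\eta>0$ such that, in any graph on $V_n$ with $n$ large, any set $W$ of $b$ vertices which are pairwise $\delta$-far on a set $S$ has a subset of size $j$ which is $\eta$-rich on $S$.
\end{claim}

\begin{proof}
Let $b$ be large and $\eta=\delta2^{-b-2}$. Let $S'$ consist of the vertices of $S-W$ whose neighbourhood in $W$ occurs for at least $\eta n$ vertices of $S-W$. Then $|S-S'|\le\delta n/2$, so any two vertices of $W$ are distinguished by at least $\delta n/2$ vertices of $S'$. With positive probability, $u=\lceil4\delta^{-1}\ln b\rceil$ random vertices of $S'$ distinguish all pairs in $W$.

As $b>(u+1)^{2^j}$, Sauer's lemma \cite{S} gives a set $R\subseteq S'$ of size $2^j$, each of whose subsets is the neighbourhood in $R$ of a vertex of $W$. Label $R$ by $\{0,1\}^j$. For each coordinate, choose a vertex of $W$ adjacent to exactly those vertices of $R$ which have a one in that coordinate. Every subset of these $j$ vertices is the neighbourhood in them of a vertex of $S'$, so they form an $\eta$-rich set.
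\end{proof}

\begin{claim}\label{place}
For each $\delta>0$ there is a $b$ such that, for large $n$ and every frame of a regular graph, there are a partition $Y_1,\dots,Y_r$ of $V_n$ with $S_i\subseteq Y_i$, and families $\cD_i$ of at most $b$ subsets of $Y_i$, such that for each $v\in Y_i$ the set $N(v)\cap Y_i$ differs from some member of $\cD_i$ in at most $2\delta n$ vertices.
\end{claim}

\begin{proof}
Let $W_0$ be a maximal set of vertices which are pairwise $\delta$-far on every $S_i$. We show that $|W_0|$ is bounded. Put $m=4^h$. If $W_0$ is large enough, then $r$ successive applications of Claim \ref{rich}, followed by Ramsey's theorem, give a homogeneous set $W$ of size $h2^{rm}$ which is $\eta$-rich on every $S_i$, for some constant $\eta>0$. Label $W$ by zero-one vectors with coordinates $(i,a)$, for $1\le i\le r$ and $1\le a\le m$, using each vector $h$ times.

By richness, $S_i-W$ contains $\Omega(n)$ disjoint tuples $(x_1,\dots,x_m)$ in which $x_a$ is adjacent to exactly those vertices of $W$ with a one in coordinate $(i,a)$. Each tuple includes a homogeneous set of size $h$. So there are an index set $I_i$ of size $h$ and a type such that $\{x_a:a\in I_i\}$ is homogeneous of this type for $\Omega(n)$ of the tuples.

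Partition $V(H)$ into homogeneous sets $L_0,L_1,\dots,L_r$, where $L_0$ has the type of $W$ and $L_i$ has the type just chosen for $S_i$. An injection from $L_i$ into $I_i$ turns our tuples into $\Omega(n)$ disjoint copies of $L_i$. By (R2), some copies of $L_1,\dots,L_r$ fit together. Their vertices correspond to distinct coordinates, so every pattern of adjacency to them is realized by at least $h$ vertices of $W$. We can therefore add a copy of $L_0$ in $W$ and obtain a copy of $H$, a contradiction.

Next let $W_i$ be a maximal subset of $S_i$ whose vertices are pairwise $\delta$-far on $S_i$. It is bounded, by Claim \ref{rich} and because $G[S_i]$ is $U(d)$-free. By the maximality of $W_0$, for each $v\in A$ there are an $i$ and a vertex of $W_0$ from which $v$ is not $\delta$-far on $S_i$. Put $v$ in such a $Y_i$. Since $|A|\le\delta n$, we can take $\cD_i=\{N(w)\cap Y_i:w\in W_0\cup W_i\}$.
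\end{proof}

\subsection{The Cost of Dangerous Sets}

It suffices to prove Theorems \ref{bounded} and \ref{sqrt} for small $\lambda$, so we fix $0<\lambda\le1/(5rh)$. Given a partition $Y_1,\dots,Y_r$ of $V_n$, call $T\subseteq Y_i$ {\em dangerous} if there is a partition $L_1,\dots,L_r$ of $V(H)$ such that $T$ is the image of a copy of $L_i$ and, for each $j\ne i$, there are at least $\lambda n$ disjoint copies of $L_j$ in $Y_j$. Dangerous sets play the role of the atypical sets of \cite{R}; see also \cite{NY1}.

\begin{lemma}\label{key}
There are $c_1,C_1>0$ such that, for large $n$, we can assign to each frame of each regular graph a partition $Y_1,\dots,Y_r$ of $V_n$ with $S_i\subseteq Y_i$, called its {\em completion}, so that the following hold.
\begin{enumerate}
\item[(a)] In a completion, the empty set is not dangerous, and any union of disjoint dangerous sets has $O(\sigma)=o(n)$ vertices.
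\item[(b)] Given $Z\subseteq V_n$ and a graph $G'$ on $V_n-Z$, at most $2^{C_1n+(\theta-c_1)|Z|n}$ regular graphs $G$ satisfy $G-Z=G'$ and have a frame in whose completion $Z$ is a union of disjoint dangerous sets.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the partition of Claim \ref{place}, for a small $\delta$ chosen below. If the empty set were dangerous, or if $\sigma$ disjoint sets were dangerous with the same $i$ and the same partition of $V(H)$, then (R2) would give a copy of $H$. This proves (a).

For (b), we may assume that $z=|Z|=O(\sigma)$. There are $2^{O(n)}$ choices for the completion and the families $\cD_i$. There are $2^{z^2}n^{O(z)}=2^{o(zn)}$ choices for $G[Z]$ and for the dangerous sets, each with its partition of $V(H)$ and its copy. For each vertex of $Z$, there are at most $2^{\beta n}$ choices for its neighbourhood in its own part, where $\beta\to0$ as $\delta\to0$.

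It remains to choose, for each of our dangerous sets $T\subseteq Y_i$, the edges between $T$ and $V_n-Z-Y_i$. Let $L_1,\dots,L_r$ be the partition of $V(H)$ for $T$. For each $j\ne i$ there is a family $\cC_j$ of $\lceil\lambda n/2\rceil$ disjoint copies of $L_j$ in $Y_j-Z$. We fix one in a way that depends only on $G'$, $Y_j-Z$ and $L_j$, so this requires no further choice.

Suppose that, for every $j\ne i$, at least $\sigma$ members of $\cC_j$ fit together with $T$. Applying (R2) to these members, with the empty set in the $i$th place, extends $T$ to a copy of $H$. So for some $j\ne i$ fewer than $\sigma$ members of $\cC_j$ fit together with $T$. If the edges from $T$ to $V_n-Z-Y_i$ are chosen uniformly at random, then the members of $\cC_j$ fit together with $T$ independently, each with probability at least $2^{-h^2}$. By the Chernoff bound, the probability that such a $j$ exists is at most $2^{-cn}$, where $c>0$ depends only on $H$ and $\lambda$. By (R1), and since $|T|\le h$, these edges can therefore be chosen in at most
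\[
2^{(\theta+o(1))|T|n-cn}\le2^{(\theta-c/h+o(1))|T|n}
\]
ways. Choosing $\delta$ so that $\beta\le c/(3h)$ and multiplying, we obtain (b) with $c_1=c/(2h)$.
\end{proof}

By (R1) and Ramsey's theorem, each part $Y_i$ of a completion contains at least $\lambda n$ disjoint homogeneous sets of size $h$, all of one type. We fix such a type and call it the {\em type of $Y_i$}.

\begin{observation}\label{maximal}
If $Z$ is the union of a maximal family of disjoint dangerous sets in a completion, then the sets $X_i=Y_i-Z$ satisfy (I) and (II).
\end{observation}

\begin{proof}
By Lemma \ref{key}(a) and maximality, $|Z|=o(n)$ and no $X_i$ contains a dangerous set. This gives (II). It also shows that $G[X_i]$ is reduced with respect to the types of the other parts.
\end{proof}

\section{Typical $H$-free Graphs: Arbitrary $H$}\label{general}

\begin{proof}[Proof of Theorem \ref{bounded}]
Let $a_m=\log|\Forb_H^m|$, and fix an integer $j>2(C_1+2)/c_1$. Let ${\mathcal N}$ be the set of $n$ such that $a_{m+1}-a_m\ge(\theta-c_1/2)n$ whenever $n-hj\le m<n$. If $H$ is smooth, then ${\mathcal N}$ contains all large integers, and we may add the rest.

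For large $n\in{\mathcal N}$, Lemma \ref{key} shows that the number of regular graphs with $j$ disjoint dangerous sets in some completion is at most
\[
\sum_{z=j}^{hj}2^n\,2^{a_{n-z}}\,2^{C_1n+(\theta-c_1)zn}\le hj\,2^{a_n+(C_1+1)n-c_1jn/2}\le hj\,2^{a_n-n}.
\]
For every other regular graph, Observation \ref{maximal} gives the required partition with $|Z|\le hj$.

It remains to show that ${\mathcal N}$ has density one. Each pair of vertices of $V_{m+1}$ lies in $m-1$ of its subsets of size $m$. So Shearer's inequality \cite{CGFS} gives $(m-1)a_{m+1}\le(m+1)a_m$. By Theorem \ref{abbm}(i), it follows that
\[
b_m:=\theta m-(a_{m+1}-a_m)\ge\theta m-\frac{2a_m}{m-1}\ge-O(m^{1-\epsilon}).
\]
By \eqref{trivial}, $\sum_{m<N}b_m\le O(1)$. So the positive terms of this sum total $O(N^{2-\epsilon})$, and only $O(N^{1-\epsilon})$ values of $m$ between $N/2$ and $N$ have $b_m>c_1m/4$. Each large $n\notin{\mathcal N}$ lies within $hj$ of some $m$ with $b_m>c_1m/4$. Summing over dyadic intervals, ${\mathcal N}$ omits only $O(N^{1-\epsilon})$ integers below $N$.
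\end{proof}

\begin{proof}[Proof of Theorem \ref{sqrt}]
Let $G$ be regular. Take a frame and its completion, let $Z,X_1,\dots,X_r$ be as in Observation \ref{maximal}, and put $z=|Z|$. Let $x$ be the largest integer such that, for some partition $L_1,\dots,L_r$ of $V(H)$, every $X_i$ contains $x$ disjoint copies of $L_i$. By (R2), $x<\sigma$.

There are at most $2^{r\rho(n)}$ choices for the sets $X_i$ and the reduced graphs on them. We then choose the edges between the $X_i$ using Claim \ref{cost}, and the edges meeting $Z$ using Lemma \ref{key}. As $z=o(n)$ and $\rho(n)\ge n$, the logarithm of the number of graphs with given $z$ and $x$ is at most
\begin{multline*}
r\rho(n)+\theta(n-z)^2/2-c_0x^2+C_1n+(\theta-c_1)zn\\
\le\theta n^2/2+O(\rho(n))-c_0x^2-c_1zn/2.
\end{multline*}
By \eqref{trivial}, almost every $H$-free graph has $z=O(\rho(n)/n)$ and $x=O(\sqrt{\rho(n)})$.

For each $i$ and each $L\subseteq V(H)$ which has at most $x$ disjoint copies in $X_i$, delete a maximal family of such copies. This removes $O(x)$ vertices and leaves sets $X_i'$. Let $\cF_i$ consist of the induced subgraphs of $G[X_i']$ and all homogeneous graphs of the type of $Y_i$. If $H[L]\in\cF_i$, then $X_i$ contains more than $x$ disjoint copies of $L$, either because a copy survived or because $\lambda n-z>x$. By the choice of $x$, the sequence $(\cF_1,\dots,\cF_r)$ is admissible. Hence $\xi_H(G)\le z+O(x)=O(\sqrt{\rho(n)})$.
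\end{proof}

\section{Typical $H$-free Graphs: The Constructed $H$}\label{special}

We return to the graph $H$ and the notation of Section \ref{build}. We apply Sections \ref{first} and \ref{second} with $\epsilon\le1-\alpha$ and $\lambda=1/(5rh)$.

Let $G$ be regular, and consider any frame and its completion $Y_1,\dots,Y_r$. By (H2) and (R2), every $Y_i$ has stable type. Let $Z$ be the union of a maximal family of disjoint dangerous sets, and let $z=|Z|$. By (H1), a subset of $Y_i$ inducing the graph of a list (b) is dangerous, so $Y_i-Z$ contains none. By Observation \ref{rep}, for each $L\notin\cT$ with at most $\ell$ vertices, $G[Y_i-Z]$ has only $O(1)$ disjoint induced copies of $L$. We delete a maximal family of disjoint copies for each such $L$ and apply Claim \ref{local}. This gives sets $X_i\subseteq Y_i-Z$ with $G[X_i]\in\cT$, such that the set $Z'$ of vertices outside $Z\cup X_1\cup\dots\cup X_r$ has bounded size.

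Fix a division $(B_i,W_i)$ of each $G[X_i]$. Let $n_i=|X_i|=n/r+o(n)$ and $t_i=|W_i|$, and let $\mu_i$ be the matching number of $G[X_i]$. Reindex so that $\mu_1\ge\dots\ge\mu_r$. The numbers $z,n_i,t_i,\mu_i$ form the {\em profile} of the frame. The profile is {\em expected} if $z<\tau$, $\mu_3<\tau$, and both $t_1$ and $t_2$ are central.

\begin{claim}\label{profile}
Almost every $H$-free graph is regular and has only frames with expected profiles.
\end{claim}

\begin{proof}
There are only polynomially many profiles. We fix one which is not expected, and count the regular graphs which have a frame with this profile.

There are $2^{O(n)}$ choices for the sets $Z,Z',B_i,W_i$ and for the edges meeting $Z'$. Given these, there are at most $2^{E_i}$ choices for $G[X_i]$, where by Claim \ref{few} we may take
\[
E_i\le\Phi(n_i,t_i)\qquad\mbox{and}\qquad E_i=O(n(\mu_i+1)^{1-1/s}\log n).
\]
By Observation \ref{rep} there is a constant $c>0$ such that, for $i\le3$, the set $X_i$ contains $\lfloor c\mu_i\rfloor$ disjoint induced copies of one repetition of $K_2$ on $k+\Delta/3$ vertices. Decreasing $c$ if necessary, each $X_i$ with $i>3$ contains at least $cn$ disjoint stable sets of size $k$. Apply Claim \ref{cost}, with $x=\lfloor c\mu_3\rfloor$ and $y=\lfloor c\mu_2\rfloor$, to the partition of $V(H)$ which (H1) provides for the corresponding list (d). For some constant $c_2>0$, it shows that there are at most $2^{e(n_1,\dots,n_r)-c_2\mu_2\mu_3+O(n)}$ choices for the edges between the $X_i$. Finally, by Lemma \ref{key} there are at most $2^{C_1n+(\theta-c_1)zn}$ choices for the edges meeting $Z$.

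We compare this count with Corollary \ref{lower}, applied with $n_3$ replaced by $n_3+z+|Z'|$. This replacement increases $e(n_1,\dots,n_r)$ by at least $(\theta-o(1))zn$. So the logarithm of the proportion of $\Forb_H^n$ which we have counted is at most
\begin{equation}\label{ratio}
\sum_{i=1}^2\big(E_i-\Phi^*(n_i)\big)-c_1zn/2-c_2\mu_2\mu_3+E+\tau^2(\log n)^{2K},
\end{equation}
where $E=O(n(\mu_3+1)^{1-1/s}\log n)$. Since $2\le p\le s-2$, both $n$ and $\tau^2$ are at most $\Gamma n^{-1/s}$.

Suppose first that $\mu_2\le n/(\log n)^3$. Then $E_2$, $E$ and the last term of \eqref{ratio} are all $o(n^{2-1/s})$, whereas $\Phi^*(n_2)\ge\phi(n_2)=\Omega(n^{2-1/s})$. So \eqref{ratio} is at most $-\Omega(n^{2-1/s})$.

Now suppose that $\mu_2>n/(\log n)^3$. If $\mu_3\ge(\log n)^{5s}$ then $E\le c_2\mu_2\mu_3/2$, and otherwise $E\le n(\log n)^{O(1)}$. So \eqref{ratio} is at most
\[
\sum_{i=1}^2\big(\Phi(n_i,t_i)-\Phi^*(n_i)\big)-\frac{c_1zn}{2}-\frac{c_2\mu_3n}{2(\log n)^3}+o\big(\Gamma(\log n)^{-K}\big).
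\]
None of the first four terms is positive. As the profile is not expected, one of them is at most $-\Gamma(\log n)^{-K}$. For $t_1$ and $t_2$ this is Claim \ref{central}, and for $z$ and $\mu_3$ it holds because $\tau n=\Gamma n^{1/s}$.

In both cases the proportion is at most $2^{-n}$ for large $n$. With Claim \ref{regular}, this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G$ be as in Claim \ref{profile}. We show that both bounds hold with $C=K+1$.

For the upper bound, take any frame. Delete $Z$, $Z'$, $W_2$, and the vertices of a maximum matching of $G[X_i]$ for each $i\ge3$. This removes $O(\tau(\log n)^K)$ vertices. What remains is partitioned into a member of $\cT$, a member of $\cT_0$ and $r-2$ stable sets. By the remark after Claim \ref{mixed}, this partition is witnessing.

For the lower bound, suppose that $|A|\le\tau(\log n)^{-K-1}$ and that $G-A$ has a witnessing partition $S_1,\dots,S_r$, with admissible sequence $(\cF_1,\dots,\cF_r)$. Each $G[S_i]$ is reduced and hence $U(d)$-free, and $|A|\le n^{1-\epsilon}$. So $A,S_1,\dots,S_r$ is a frame, and its profile is expected.

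Reindex as above and let $i\in\{1,2\}$. The sets $B_i-A$ and $W_i-A$ lie in $S_i$. Because $t_i$ is central, their sizes tend to infinity with $n$. The set $W_i$ is stable, and $B_i$ has no clique of size $s+q$. So, by Ramsey's theorem and its bipartite version, $B_i-A$ and $W_i-A$ contain stable sets of size $k/2+\Delta/4$ which are complete or anticomplete to each other. They cannot be anticomplete, as $(B_i,W_i)$ is a division. Hence $P\in\cF_1$ and $P\in\cF_2$. All the other families contain all stable sets, so (H1) for list (c) shows that the sequence is not admissible. This contradiction completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABBM} N. Alon, J. Balogh, B. Bollob\'as and R. Morris, The structure of almost all graphs in a hereditary property, {\em J. Combin. Theory Ser. B} 101 (2011), 85--110.

\bibitem{BBS} J. Balogh, B. Bollob\'as and M. Simonovits, The typical structure of graphs without given excluded subgraphs, {\em Random Structures Algorithms} 34 (2009), 305--318.

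\bibitem{BB} J. Balogh and J. Butterfield, Excluding induced subgraphs: critical graphs, {\em Random Structures Algorithms} 38 (2011), 100--120.

\bibitem{CGFS} F. Chung, R. Graham, P. Frankl and J. Shearer, Some intersection theorems for ordered sets and graphs, {\em J. Combin. Theory Ser. A} 43 (1986), 23--37.

\bibitem{C} D. Conlon, Some remarks on the Zarankiewicz problem, {\em Math. Proc. Cambridge Philos. Soc.} 173 (2022), 155--161; arXiv:2007.12816.

\bibitem{EKR} P. Erd\H os, D. Kleitman and B. Rothschild, Asymptotic enumeration of $K_n$-free graphs, in {\em Colloquio Internazionale sulle Teorie Combinatorie}, Tomo II, Accad. Naz. Lincei, 1976, 19--27.

\bibitem{HS} A. Hajnal and E. Szemer\'edi, Proof of a conjecture of P. Erd\H os, in {\em Combinatorial Theory and its Applications II}, North-Holland, 1970, 601--623.

\bibitem{KKOT} J. Kim, D. K\"uhn, D. Osthus and T. Townsend, Forbidding induced even cycles in a graph: typical structure and counting, {\em J. Combin. Theory Ser. B} 131 (2018), 170--219.

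\bibitem{KRS} J. Koll\'ar, L. R\'onyai and T. Szab\'o, Norm-graphs and bipartite Tur\'an numbers, {\em Combinatorica} 16 (1996), 399--406.

\bibitem{KST} T. K\H ov\'ari, V. T. S\'os and P. Tur\'an, On a problem of K. Zarankiewicz, {\em Colloq. Math.} 3 (1954), 50--57.

\bibitem{LRSTT} M. Loebl, B. Reed, A. Scott, A. Thomason and S. Thomass\'e, Almost all $H$-free graphs have the Erd\H os--Hajnal property, in {\em An Irregular Mind}, Bolyai Soc. Math. Stud. 21, 2010.

\bibitem{NY1} S. Norin and Y. Yuditsky, Typical structure of hereditary graph families. I. Apex-free families, arXiv:2007.00686.

\bibitem{NY2} S. Norin and Y. Yuditsky, Typical structure of hereditary graph families. II. Exotic examples, arXiv:2007.00688.

\bibitem{PS91} H. J. Pr\"omel and A. Steger, Excluding induced subgraphs: quadrilaterals, {\em Random Structures Algorithms} 2 (1991), 55--71.

\bibitem{PS92} H. J. Pr\"omel and A. Steger, Almost all Berge graphs are perfect, {\em Combin. Probab. Comput.} 1 (1992), 53--79.

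\bibitem{R} B. Reed, The global structure of a typical graph without $H$ as an induced subgraph when $H$ is a cycle, arXiv:2506.03544.

\bibitem{RY} B. Reed and Y. Yuditsky, Typical $T$-free graphs, arXiv:2506.01067.

\bibitem{S} N. Sauer, On the density of families of sets, {\em J. Combin. Theory Ser. A} 13 (1972), 145--147.

\end{thebibliography}

\end{document}
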